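\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\supp}{\operatorname{supp}}

\title{\textbf{On the exact range of extreme value theory\\ for multivariate affine stochastic recursions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study a stationary ergodic Markov chain $X_n=A_nX_{n-1}+B_n$ on $\mathbb R^d$ with arbitrary i.i.d.\ coefficients. We show that its space-time exceedances process has a non zero limit if and only if the stationary law is regularly varying. No moment, invertibility, irreducibility or contraction hypothesis is made. The formula of Guivarc'h and Le Page for the logarithm of the Laplace functional then holds whenever the sample size and the level tend to infinity, with no relation between them. For contracting recursions we prove a spectral gap, uniform in the level, for the operators which count exceedances. It gives the exponential law for exit times with a relative error of optimal order, uniformly over all times. Under the hypothesis of Guivarc'h and Le Page we find the exact disc in which these estimates hold, and we deduce a full large deviation principle for the number of exceedances.
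\end{abstract}

\section{Introduction}

Let $V=\mathbb R^d$ carry its Euclidean norm and let $\lambda$ be a probability on the semigroup of all affine maps of $V$, invertible or not. An i.i.d.\ sequence $h_n=(A_n,B_n)$ of law $\lambda$ drives the recursion
$$X_n=A_nX_{n-1}+B_n,$$
a Markov chain whose kernel is written $P$. Throughout, $\rho$ is a $P$-stationary probability and the corresponding stationary chain, of law $\PP_\rho$, is ergodic. We put
$$U_t=\{|x|\le t\},\quad U'_t=V\setminus U_t,\quad p(t)=\rho(U'_t),\quad M_n=\max_{1\le i\le n}|X_i|,\quad S_n=A_n\cdots A_1 .$$

The main theorem of Guivarc'h and Le Page (\cite{GL}, Theorem 4.1) concerns the space-time exceedances process
$$N_n=\sum_{i=1}^n\varepsilon_{(i/n,\;X_i/u_n)} .$$
They assume a condition of Kesten's type \cite{Kes}, called (c-e) and recalled in section 2. They prove that if $np(u_n)\to1$, then $N_n$ converges to a Poisson cluster process described by the linear random walk $S_nv$. In particular $M_n/u_n$ converges to a Fr\'echet law with an extremal index $\theta\in\,]0,1[$. We ask for which recursions, and for which levels, this description is correct.

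Several sufficient conditions are known. Positive scalar coefficients are treated in \cite{HRRV}, and strongly mixing recursions are covered by \cite{BDM02,BS}; see also the book \cite{BDM}. Collamore and Mentemeier \cite{CM} obtain exponential hitting times for non negative matrices without Harris recurrence. Matsui, Mikosch and Wintenberger \cite{MMW} verify mixing and anticlustering conditions by coupling, for regularly varying iterations of contracting Lipschitz maps. These works concern levels $t$ with $np(t)\asymp1$. The regime $np(t)\to0$ is studied in \cite{HS,MW}. When $np(t)\to\infty$ the probability $\PP_\rho\{M_n\le t\}$ is exponentially small, and approximations with an additive error, such as those of \cite{DJL,GL}, do not determine it.

Our first result, Theorem \ref{main}, answers both questions with no hypothesis on $\lambda$. The process $N_n$ has a non zero limit for some $u_n$ \emph{if and only if} $\rho$ is regularly varying. In this case the formula of \cite{GL} for the logarithm of the Laplace functional holds for \emph{all} large $n$ and $t$. For instance
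$$-\log\PP_\rho\{M_n\le t\}\sim\theta\,n\,p(t)\qquad\text{as }\min(n,t)\to\infty .$$
For contracting recursions, the sufficiency of regular variation at the levels $np(t)\asymp1$ is accessible by the methods just quoted. The new points are the necessity, the removal of contraction, and the unrestricted range.

Our second result, Theorem \ref{exact}, removes the logarithm when the recursion is contracting, in particular under (c-e). Let $\xi_n$ be the number of $i\in[1,n]$ with $|X_i|>t$. For $z$ in a compact subset of an explicit disc $|z|<z_*$, where $z_*>1$, we prove
$$\E_\rho(z^{\xi_n})=e^{-nq_t(z)}\bigl(1+O(p(t))\bigr)\qquad\text{uniformly in }n\ge0,$$
and we identify the limit of $q_t/p(t)$. Under (c-e), neither the order of the error nor the radius $z_*$ can be improved. No density is required, so $\lambda$ may have finite support. We do not estimate the speed of convergence of $q_t/p(t)$, which involves second order properties of the tail of $\rho$.

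Section 2 shows that every ergodic stationary measure lies at bounded distance from a contracted subspace. Section 3 contains the spectral gap theorem. The two main theorems are stated and proved in section 4; the first of them does not depend on section 3. Section 5 deals with the sharpness of $z_*$ and with large deviations.

\section{The stationary measure at infinity}

\subsection{\sl A contracted subspace}

We write $G_n=h_n\cdots h_1$ and $X_n^x=G_nx$. Let $\Sigma=\supp\rho$, let $V_\rho$ be the affine hull of $\Sigma$, and let $V_0$ be the direction of $V_\rho$. By stationarity, every $h\in\supp\lambda$ maps $\Sigma$ and $V_\rho$ into themselves. On affine maps $V_\rho\to V$ we use the norm
$$\|h\|=\sup_{x\in V_\rho}|hx|/(1+|x|).$$
The norm of the restriction of a matrix $a$ to a subspace $W$ is denoted $|a|_W$. If $a$ is the linear part of $h$, then $|a|_{V_0}\le\|h\|$. The letter $C$ stands for constants which may change from line to line.

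\begin{lem}\label{norms}
There exists $\delta_0>0$ such that, for all $n\ge1$ and $t>0$,
\begin{align}
\PP\{\|G_n\|>t\}\le\PP\{\sup_k\|h_1\cdots h_k\|>t\}&\le\delta_0^{-1}p(\delta_0t),\label{n1}\\
\PP\{\max_{1\le k\le n}\|G_k\|>t\}&\le\delta_0^{-1}\PP_\rho\{M_n>\delta_0t\},\label{n2}\\
\PP\{\max_{1\le k\le n}\|h_k\|>t\}&\le\delta_0^{-1}\PP_\rho\{M_n>\delta_0t\}.\label{n3}
\end{align}
\end{lem}

\begin{proof}
An affine map which vanishes $\rho$-a.e.\ vanishes on $V_\rho$. By compactness of the unit sphere, there is therefore $\delta_0>0$ with $\rho\{x:|hx|\ge\delta_0\|h\|\}\ge\delta_0$ for every $h$.

The sequence $\rho\{x:|h_1\cdots h_kx|>\delta_0t\}$ is a martingale with mean $p(\delta_0t)$, and it is at least $\delta_0$ when $\|h_1\cdots h_k\|>t$. Doob's inequality gives \eqref{n1}, since $G_n$ has the law of $h_1\cdots h_n$. For \eqref{n2} we condition on $h_1,\dots,h_n$ and integrate in $X_0$. For \eqref{n3} we decompose according to the last $k\le n$ with $\|h_k\|>t$. The corresponding event depends only on $h_k,\dots,h_n$, and these are independent of $X_{k-1}$, whose law is $\rho$.
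\end{proof}

The martingale above is Furstenberg's. The next statement replaces the contraction hypothesis. Related descriptions of tight matrix products and of stationary solutions can be found in \cite{Bou,BP}.

\begin{prop}\label{struct}
There is a linear subspace $W\subset V_0$, invariant under the linear parts of the elements of $\supp\lambda$, such that
$$|A_1\cdots A_n|_W\to0\quad\text{a.s.},\qquad \sup_{x\in\Sigma}\operatorname{dist}(x,W)<\infty .$$
If $|S_n|_{V_0}\to0$ in probability, one can take $W=V_0$.
\end{prop}

\begin{proof}
Let $\widehat V$ be the linear span of $\Sigma\times\{1\}$ in $V\times\mathbb R$. An element $h=(a,b)$ of $\supp\lambda$ acts linearly on $\widehat V$ by $\widehat h(x,c)=(ax+cb,c)$. Consider on $\widehat V$ the functions
$$\ell_n(v)=\frac1n\sum_{k=1}^n\E\min(1,|\widehat G_kv|).$$
They are even, subadditive and non decreasing along rays. By \eqref{n1} the sequence $\widehat G_k$ is tight, so they are equicontinuous. Let $\ell$ be the pointwise limit of a subsequence. It has the same properties, and $\E\,\ell(\widehat h_1v)=\ell(v)$.

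Hence $W=\{\ell=0\}$ is an invariant linear subspace, and $\ell$ is invariant under translation by $W$. The last coordinate is preserved by $\widehat G_k$, so $W\subset V_0\times\{0\}$, which we identify with $V_0$. Equality holds if $|S_n|_{V_0}\to0$ in probability. By compactness and monotonicity, $\ell\ge\ell_*>0$ on $\{\operatorname{dist}(\cdot,W)\ge1\}$.

For $c>0$ the function $x\mapsto\ell(cx,c)$ is bounded, continuous and $P$-harmonic on $\Sigma$. By ergodicity it is constant on $\Sigma$, and by stationarity its value is $\int\min(1,c|(x,1)|)\,d\rho(x)$. This is less than $\ell_*$ for $c$ small. Then $\operatorname{dist}(x,W)\le1/c$ on $\Sigma$.

Since $\ell$ vanishes on a basis of $W$, the sequence $|S_k|_W$ tends to $0$ in probability along a subsequence. The same holds for $|A_1\cdots A_k|_W$, which has the same law. Now
$$\sup_{n>k}|A_1\cdots A_n|_W\le|A_1\cdots A_k|_W\;\sup_{n>k}|A_{k+1}\cdots A_n|_W .$$
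The last supremum is a.s.\ finite by \eqref{n1}, and its law does not depend on $k$. The left side decreases with $k$, hence it tends to $0$ a.s.
\end{proof}

We fix such a $W$ and we denote by $\pi$ the orthogonal projection on it. The closure $K_0$ of $\{x-\pi x:x\in\Sigma\}$ is compact. It is contained in the closure $\Sigma'$ of $\Sigma+W$, which is a $\supp\lambda$-invariant subset of $V_\rho$. For $x\in\Sigma$ we have
\begin{equation}\label{dec}
X_n^x=X_n^y+S_n\pi x,\qquad y=x-\pi x\in K_0,\qquad |X_n^y|\le C\|G_n\| .
\end{equation}

\subsection{\sl Moments and regular variation}

Let $\alpha=\sup\{s\ge0:\int|x|^sd\rho<\infty\}$. For $0<s<\alpha$ we put $\kappa(s)=\lim_n(\E|S_n|_W^s)^{1/n}$.

\begin{lem}\label{mom}
Let $0<s<\alpha$. Then $\kappa(s)<1$, so that $\sum_n|S_n|_W<\infty$ a.s. There are $C$ and $r<1$ with
\begin{equation}\label{drift}
\E|X_n^x|^s\le C(1+r^n|x|^s)\qquad(x\in\Sigma,\ n\ge0).
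\end{equation}
\end{lem}

\begin{proof}
By \eqref{n1}, $\sup_n\E\|G_n\|^{s'}<\infty$ for every $s'<\alpha$. Hence $|S_n|_W^s$ is uniformly integrable, and it tends to $0$ in probability. Its expectation is submultiplicative and tends to $0$, so it decays exponentially. Then \eqref{dec} gives \eqref{drift}.
\end{proof}

We say that $\rho$ is \emph{regularly varying} if $0<\alpha<\infty$ and the measures $\Lambda_t=\rho(t\,\cdot)/p(t)$ converge, as $t\to\infty$, to a measure $\Lambda$ on $V\setminus\{0\}$ with $\Lambda(U'_u)=u^{-\alpha}$ for $u>0$. Convergence is tested on bounded continuous functions which vanish near $0$. The measure $\Lambda$ is then homogeneous, and it is carried by $W$ in view of Proposition \ref{struct}.

Stationarity reads $\Lambda_t(f)=\E\int f(A_1v+B_1/t)\,d\Lambda_t(v)$. Fatou's lemma therefore gives
\begin{equation}\label{exc}
\int\E f(S_kv)\,d\Lambda(v)\le\Lambda(f)\qquad(k\ge0),
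\end{equation}
first for continuous $f\ge0$ with compact support in $V\setminus\{0\}$, and then for all Borel $f\ge0$ with $f(0)=0$.

We say that \emph{condition} (c) holds if $\alpha>0$ and $|S_n|_{V_0}\to0$ in probability. In that case we take $W=V_0$.

Condition (c-e) of \cite{GL} asks that the $A_n$ be invertible and that:
\begin{enumerate}
\item $\supp\lambda$ has no common fixed point;
\item $\lim_n(\E|S_n|^{a})^{1/n}=1$ for some $a>0$;
\item $\E\bigl(|A_1|^a\max(|A_1|,|A_1^{-1}|)^\epsilon+|B_1|^{a+\epsilon}\bigr)<\infty$ for some $\epsilon>0$, and $\log\max(|A_1|,|A_1^{-1}|)$ is integrable;
\item the semigroup generated by the linear parts is strongly irreducible and contains a proximal element if $d>1$, and is non arithmetic if $d=1$.
\end{enumerate}
We use the following consequences of (c-e), proved in \cite{GL16}. The stationary measure is unique, and it is regularly varying with $\alpha=a$. We have $|S_n|\to0$ a.s., so (c) holds, and $V_0=V$ by irreducibility. The function $\kappa$ is analytic and log-convex on $]0,\alpha[$, with limit $1$ at both ends.

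\section{A spectral gap property for the exceedance operators}

\subsection{\sl The operators and the function spaces}

In this section (c) is assumed, and $|S_n|$ means $|S_n|_{V_0}$. We fix $s\in\,]0,\alpha[$ and $R>1$ with $R\kappa(s)<1$. For a level $t\ge1$ we write
$$\omega(x)=1+|x/t|^s,\qquad p_s(t)=\int_{U'_t}|x/t|^sd\rho(x),\qquad \xi_n^x=\#\{1\le i\le n:|X_i^x|>t\}.$$
We have $p_s(t)\to0$. If $\rho$ is regularly varying, Karamata's theorem gives $p_s(t)=O(p(t))$.

For $z\in\mathbb C$, let $P_z$ act on functions on $\Sigma$ by $P_zu=P\bigl((1_{U_t}+z1_{U'_t})u\bigr)$. With the convention $0^0=1$,
$$P_z^nu(x)=\E\bigl(z^{\xi_n^x}u(X_n^x)\bigr).$$
In particular $P_0$ is the kernel of the chain killed outside $U_t$. Unlike the Fourier--Laplace operators of \cite{GL}, these operators need not preserve continuity. We therefore measure regularity along pairs of trajectories. For $\beta\in\,]0,1[$ we put
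$$|u|_\omega=\sup_{\Sigma}\frac{|u|}{\omega},\qquad
[u]=\sup_{k\ge0}\ \sup_{x,y\in\Sigma}\frac{\E\bigl(R^{\xi_k^x}|u(X_k^x)-u(X_k^y)|\bigr)}{\beta^k(\omega(x)+\omega(y))},\qquad\|u\|=|u|_\omega+[u].$$
The Borel functions of finite norm form a Banach space $\mathcal B_t$, which contains the constants. All constants below are independent of $t$ and $z$.

\begin{thm}\label{gap}
There exist $\beta\in\,]R\kappa(s),1[$, $r<1$, $C$ and $t_0$ with the following property. For $t\ge t_0$ and $|z|\le R$, the operator $P_z$ is bounded on $\mathcal B_t$. There are a number $q_t(z)$ and a projection $\Pi$ of rank one such that $P_z\Pi=e^{-q_t(z)}\Pi$ and
$$\|e^{nq_t(z)}P_z^n-\Pi\|\le Cr^n\quad(n\ge0),\qquad |q_t(z)|\le Cp_s(t).$$
The function $q_t$ is analytic in $|z|<R$.
\end{thm}

The idea of reading rare events on a perturbed eigenvalue is that of Keller and Liverani \cite{KL,Kel}. The work here is to obtain uniform estimates for a singular kernel and a discontinuous perturbation, which may have modulus larger than one. Two lemmas are needed.

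\subsection{\sl Two estimates}

The first lemma combines a drift inequality with a splitting argument in the manner of Dubins and Freedman \cite{DF}.

\begin{lem}\label{split}
Let $D_k$ be the event that exactly one of $X_k^x$, $X_k^y$ belongs to $U_t$. There are $C$ and $r_1<1$ such that, for $t\ge1$, $k\ge0$ and $x,y\in\Sigma$,
$$\PP(D_k)\le Cr_1^k(\omega(x)+\omega(y)).$$
\end{lem}

\begin{proof}
Decreasing $s$ only strengthens the assertion, up to a factor $2$, so we assume $s\le1$. In this proof open balls $B(\cdot,\cdot)$ and inverse images are taken in $\Sigma$. Let $\mathcal E$ be the family of sets $\{x\in\Sigma:g(x)>0\}$, where $g$ is a polynomial of degree at most $2$. It contains $\Sigma\cap U'_t$, and it is stable under inverse images by $\supp\lambda$.

The restrictions of these polynomials to $\Sigma$ form a finite dimensional space. If such a restriction is not zero, then it and all nearby ones have no zero in some fixed ball. By compactness of the unit sphere, there are $\epsilon,c>0$ such that for every $E\in\mathcal E$ we can find $x_E\in\Sigma$ with
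$$1_E\ \text{constant on }B(x_E,3\epsilon),\qquad\rho(B(x_E,\epsilon))\ge2c .$$

Fix $x_0\in\Sigma$. Let $d(E)\in[0,\infty]$ be the largest radius of an open ball centered at $x_0$ on which $1_E$ is constant. Put
$$C_0=1+2\sup_l\E|X_l^{x_0}-x_0|^s,\qquad\Phi(E)=\min(1,4C_0\,d(E)^{-s}).$$
We claim that, for a large fixed $l$ and all $E\in\mathcal E$,
\begin{equation}\label{phi}
\E\,\Phi(G_l^{-1}E)\le(1-c/2)\Phi(E).
\end{equation}
This is clear if $d(E)=\infty$. Suppose $0<\Phi(E)<1$. If $|X_l^{x_0}-x_0|\le d(E)/2$, then $d(G_l^{-1}E)\ge d(E)/(2|S_l|)$. By Markov's inequality the left side of \eqref{phi} is at most
$$(C_0+8C_0\E|S_l|^s)\,d(E)^{-s}\le\Phi(E)/2,$$
as soon as $\E|S_l|^s\le1/8$. Suppose now $\Phi(E)=1$. Comparison with the stationary chain shows that $|X_l^{x_0}-x_E|<2\epsilon$ with probability at least $c$, for $l$ large independently of $E$. On this event $d(G_l^{-1}E)\ge\epsilon/|S_l|$. The left side of \eqref{phi} is then at most $1-c+4C_0\epsilon^{-s}\E|S_l|^s$, and the claim follows.

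By independence, $\E\,\Phi(G_k^{-1}E)\le(1-c/2)^{[k/l]}$. Take $E=\Sigma\cap U'_t$. On $D_k$ we have $d(G_k^{-1}E)\le\max(|x-x_0|,|y-x_0|)$. So, for some $r<1$,
$$\PP(D_k)\le Cr^k(1+|x|^s+|y|^s)\le Ct^sr^k(\omega(x)+\omega(y)).$$
On the other hand, increasing $r$ if necessary, \eqref{drift} gives
$$\PP(D_k)\le\PP\{|X_k^x|>t\}+\PP\{|X_k^y|>t\}\le C(t^{-s}+r^k)(\omega(x)+\omega(y)).$$
We use the first bound if $t^s\le r^{-k/2}$, and the second one otherwise.
\end{proof}

We now fix $R_1>R$ and $\sigma$ with $R_1\kappa(s)<\sigma<1$. Thus $R_1^k\,\E|S_k|^s\le C\sigma^k$.

\begin{lem}\label{fk}
There is a constant $C_1$ such that, with $\gamma=1+C_1t^{-s}$, for all $x\in\Sigma$ and $k\ge0$,
$$\E\bigl(R_1^{\xi_k^x}\bigr)\le C\gamma^k\omega(x),\qquad
\E\bigl(R_1^{\xi_k^x}|X_k^x/t|^s\bigr)\le C(\sigma^k+t^{-s}\gamma^k)\,\omega(x).$$
\end{lem}

\begin{proof}
Call these two expectations $b_k$ and $a_k$. With $x_0\in\Sigma$ fixed,
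$$X_k^x-x_0=S_k(x-x_0)+\sum_{i=1}^kA_k\cdots A_{i+1}(h_ix_0-x_0).$$
For the first term we use $\xi_k^x\le k$. For the term of index $i$ we use $\xi_k^x\le\xi_{i-1}^x+k-i+1$. By independence, the $s$-th moment of that term with weight $R_1^{\xi_k^x}$ is at most $C\sigma^{k-i}b_{i-1}$. We add the terms by subadditivity if $s\le1$, and by Minkowski's inequality if $s>1$. Since $1\le b_{i-1}\le b_i\le R_1b_{i-1}$, we obtain for $k\ge1$
$$a_k\le C_1\sigma^k|x/t|^s+C_1t^{-s}b_{k-1}.$$
Also $b_k-b_{k-1}\le\E(R_1^{\xi_k^x};|X_k^x|>t)\le a_k$. Hence $b_k\le\gamma b_{k-1}+C_1\sigma^k|x/t|^s$. This gives the bound for $b_k$, and then the bound for $a_k$.
\end{proof}

\subsection{\sl Proof of Theorem \ref{gap}}

Lemma \ref{fk} gives $|P_z^nu|_\omega\le C\gamma^n|u|_\omega$. We begin with a Doeblin--Fortet inequality. By the Markov property,
\begin{multline*}
\E\bigl(R^{\xi_k^x}|P_zu(X_k^x)-P_zu(X_k^y)|\bigr)\le\E\bigl(R^{\xi_{k+1}^x}|u(X_{k+1}^x)-u(X_{k+1}^y)|\bigr)\\
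+2R\,|u|_\omega\,\E\bigl(R^{\xi_k^x}\omega(X_{k+1}^y);D_{k+1}\bigr).
\end{multline*}
On $D_{k+1}$ one of the two points lies in $U_t$, so $\omega(X_{k+1}^y)\le C+C|S_{k+1}|^s|(x-y)/t|^s$. Write $R=R_1^a$ with $0<a<1$. By H\"older's inequality and the two lemmas, the last expectation is at most
$$C\bigl(\E R_1^{\xi_k^x}\bigr)^a\,\PP(D_{k+1})^{1-a}+C\sigma^k(\omega(x)+\omega(y))
\le C\bigl((\gamma r_1^{1-a})^k+\sigma^k\bigr)(\omega(x)+\omega(y)).$$
We choose $\beta<1$ larger than $\sigma$ and $r_1^{1-a}$, and we take $t$ so large that $\gamma r_1^{1-a}\le\beta$. Then $[P_zu]\le\beta[u]+C|u|_\omega$, and by iteration
\begin{equation}\label{DF}
\|P_z^nu\|\le\beta^n[u]+C\gamma^n|u|_\omega .
\end{equation}

Next suppose $\rho(u)=0$. Integration in $y$ with respect to $\rho$ in the definition of $[u]$ gives $|P^nu|_\omega\le C\beta^n[u]$. We have
$$P_z^{2n}u=P_z^nP^nu+\sum_{i=n}^{2n-1}P_z^i(P_z-P)P^{2n-1-i}u .$$
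By \eqref{drift}, $|P^ju|_\omega\le C|u|_\omega$. Since $\omega(x)\le2|x/t|^s$ on $U'_t$, the term of index $i$ is bounded at $x$ by $C|u|_\omega\E(R^{\xi_{i+1}^x}|X_{i+1}^x/t|^s)$. Lemma \ref{fk} then gives $|P_z^{2n}u|_\omega\le C\gamma^{2n}(\beta^n+nt^{-s})\|u\|$. With \eqref{DF} we get
$$\|P_z^{3n}u\|\le C\gamma^{3n}(\beta^n+nt^{-s})\|u\|\qquad\text{if }\rho(u)=0 .$$
Hence we can fix $m=3n$ such that, for $t$ large, $T=P_z^m$ satisfies $\|Tu\|\le\|u\|/8$ on $\ker\rho$.

Finally, stationarity gives for every $u\in\mathcal B_t$
\begin{equation}\label{mass}
|\rho(P_zu)-\rho(u)|=|z-1|\,|\rho(1_{U'_t}u)|\le Cp_s(t)|u|_\omega .
\end{equation}
So the operator $T_0u=Tu-(\rho(Tu)-\rho(u))1$ satisfies $\|T-T_0\|\le Cp_s(t)\to0$ and $\rho\circ T_0=\rho$. In the decomposition $\mathbb C1\oplus\ker\rho$ it is triangular and uniformly bounded. For $t$ large its diagonal blocks are $1$ and an operator of norm at most $1/4$. Its resolvent is therefore uniformly bounded on $\{|\zeta|\ge1/2,\ |\zeta-1|\ge1/4\}$. The same holds for $T$ when $t$ is large.

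The spectral projection $\Pi$ of $T$ for the disc $|\zeta-1|<1/4$ differs by $O(p_s(t))$ from that of $T_0$. So it has rank one, it is uniformly bounded, and $\rho(\Pi1)\to1$. It is analytic in $z$ and commutes with $P_z$. Integration of the resolvent on $|\zeta|=1/2$ gives $\|P_z^n(I-\Pi)\|\le C2^{-n/m}$ for all $n$. The function $\varphi=\Pi1/\rho(\Pi1)$ is an eigenfunction of $P_z$. By \eqref{mass} its eigenvalue is $\rho(P_z\varphi)=1+O(p_s(t))$. We let $-q_t(z)$ be the principal logarithm of this number, and the theorem follows with $r=2^{-1/(2m)}$. \qed

\section{Exceedances processes at all levels}

\subsection{\sl Statements of results}

We consider point measures on $[0,1]\times(V\setminus\{0\})$ which are finite on each set $[0,1]\times U'_\delta$. Their topology is defined by the bounded continuous functions which vanish outside such a set; see \cite{Kal}, chapter 4. The largest modulus of a point, taken to be $0$ for the zero measure, is a continuous function for this topology.

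Suppose that $\rho$ is regularly varying. For a Borel function $F:V\to[0,1]$ equal to $1$ near $0$, we put
$$\Psi(F)=\int(1-F(v))\;\E\Bigl(\prod_{k\ge1}F(S_kv)\Bigr)d\Lambda(v).$$
For $v\in W$, only finitely many factors differ from $1$, almost surely.

\begin{thm}\label{main}
Let $\lambda$ be any probability on the affine maps of $V$ and let $\rho$ be an ergodic stationary probability. The following are equivalent.

a) For some sequence $u_n>0$, the process $N_n$ converges in law under $\PP_\rho$ to a point process which is not a.s.\ zero.

b) The measure $\rho$ is regularly varying.

\noindent The sequences $u_n$ in a) are then exactly those for which $np(u_n)$ has a limit in $]0,\infty[$.

Assume b). Let $F:[0,1]\times V\to[0,1]$ be a Borel function, equal to $1$ on some $[0,1]\times U_\delta$, whose discontinuity set is negligible for $d\tau\otimes\Lambda$. Then, with no relation between $n$ and $t$,
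\begin{equation}\label{whole}
\lim_{\min(n,t)\to\infty}\ \frac{-1}{np(t)}\log\E_\rho\Bigl(\prod_{i=1}^nF(i/n,X_i/t)\Bigr)=\int_0^1\Psi(F(\tau,\cdot))\,d\tau .
\end{equation}
\end{thm}

With $F=e^{-f}$, $t=u_n$ and $np(u_n)\to1$, formula \eqref{whole} gives the Laplace functional of the limit of $N_n$. Under (c-e) it is the one found in \cite{GL}. We write
$$\theta=\Psi(1_{U_1})=\int_{U'_1}\PP\{\sup_{k\ge1}|S_kv|\le1\}\,d\Lambda(v).$$

\begin{cor}\label{frechet}
Assume that $\rho$ is regularly varying. Let $E$ be a Borel set bounded away from $0$, with $\Lambda(E)>0$ and $\Lambda(\partial E)=0$. Then $\Psi(1-1_E)>0$ and, as $\min(n,t)\to\infty$,
$$-\log\PP_\rho\{X_i\notin tE\text{ for }1\le i\le n\}\sim\Psi(1-1_E)\,np(t).$$
In particular $-\log\PP_\rho\{M_n\le t\}\sim\theta np(t)$ with $0<\theta\le1$. If $A_1$ is a.s.\ invertible, then $\theta<1$.
\end{cor}

The cluster sizes are described as in \cite{GL}. For $k\ge1$ let
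$$\zeta_k=\int_{U'_1}\PP\bigl\{\#\{i\ge0:|S_iv|>1\}=k\bigr\}d\Lambda(v),\qquad\nu_k=\theta^{-1}(\zeta_k-\zeta_{k+1}).$$
Then $\zeta_1=\theta$ and $\sum\zeta_k=1$. For $z\in[0,1]$ the value $\Psi(1_{U_1}+z1_{U'_1})$ is given by the power series
$$q(z)=(1-z)\sum_{k\ge1}\zeta_kz^{k-1}=\theta\Bigl(1-\sum_{k\ge1}\nu_kz^k\Bigr).$$
By \eqref{whole}, $e^{-cq}$ is a probability generating function for every $c>0$, so $\nu_k\ge0$. Finally we put
$$z_*=\Bigl(\inf_{0<s<\alpha}\kappa(s)\Bigr)^{-1}\in\,]1,\infty].$$

\begin{thm}\label{exact}
Assume that $\rho$ is regularly varying and that \textup{(c)} holds. Let $1<R<z_*$. There are $C$, $t_0$ and analytic functions $q_t$ such that, for $t\ge t_0$ and $|z|\le R$,
\begin{equation}\label{rel}
\sup_{n\ge0}\ \bigl|e^{nq_t(z)}\,\E_\rho(z^{\xi_n})-1\bigr|\le Cp(t).
\end{equation}
The series $q$ converges in $|z|<z_*$, and $q_t/p(t)\to q$ uniformly on $|z|\le R$. If $x\in\Sigma$, $t\to\infty$ and $|x|/t\to0$, then uniformly on $|z|\le R$,
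\begin{equation}\label{relx}
\sup_{n\ge0}\ \bigl|e^{nq_t(z)}\,\E(z^{\xi_n^x})-1\bigr|\to0 .
\end{equation}
\end{thm}

The proof shows that \eqref{relx} needs only (c). So does \eqref{rel}, if $p(t)$ is replaced by $p_s(t)$, where $R\kappa(s)<1$. This covers arithmetic and light tailed recursions.

\begin{cor}\label{exit}
Under the hypotheses of Theorem \ref{exact}, we have $q_t(0)\sim\theta p(t)$ and
$$(1-\theta+o(1))\,p(t)\le\sup_{n\ge1}\ \bigl|e^{nq_t(0)}\,\PP_\rho\{M_n\le t\}-1\bigr|\le Cp(t).$$
For each large $t$, the law of $X_n$ given $M_n\le t$ converges weakly as $n\to\infty$.
\end{cor}

Under (c-e) the relative error thus has exact order $p(t)$. No other exponent does better, since with any exponent different from $q_t(0)$ the supremum is at least $1$.

\subsection{\sl Proof of the convergence}

Here $\rho$ is regularly varying. We first take $F$ as in Theorem \ref{main} and Lipschitz. For $0\le j\le l\le n$, $x\in V_\rho$ and $v\in W$ we write $F_i(x)=F(i/n,x/t)$ and
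$$\psi_{j,l}(x)=\E\prod_{k=1}^{l-j}F_{j+k}(X_k^x),\qquad Z_{j,l}=\rho(\psi_{j,l}),\qquad\phi_\tau(v)=\E\prod_{k\ge1}F(\tau,S_kv).$$
The function $(\tau,v)\mapsto\phi_\tau(v)$ is continuous and $\phi_\tau(0)=1$. The expectation in \eqref{whole} is $Z_{0,n}$. In the next two lemmas, limits are taken along an arbitrary sequence of parameters such that
\begin{equation}\label{regime}
t\to\infty,\qquad m=l-j\to\infty,\qquad mp(t)\le3 .
\end{equation}

\begin{lem}\label{factor}
For every $b>0$, we have $\psi_{j,l}(x)-\phi_{j/n}(\pi x/t)Z_{j,l}\to0$ uniformly in $x\in\Sigma\cap U_{bt}$.
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{flat}
\psi_{j,l}-Z_{j,l}\to0\quad\text{locally uniformly on }\Sigma'.
\end{equation}
Let $y,y'$ lie in a fixed compact subset of $V_\rho$, and let $|i-i'|\le1$. For some $c>0$, the difference $|F_i(G_ky)-F_{i'}(G_ky')|$ vanishes when $\|G_k\|\le ct$. It is at most $C(a|y-y'|+1/n)$ when $\|G_k\|\le at$, and at most $1$ in any case. By \eqref{n1} and regular variation, a sum of $m$ expectations of such differences is at most
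$$C\bigl(a|y-y'|+a^{-\alpha}\bigr)+o(1),$$
for each fixed $a\ge1$. It follows that the functions $\psi_{j,l}$ are asymptotically equicontinuous on compact sets. It also follows that $\psi_{j,l}-\psi_{j+1,l}\to0$ locally uniformly, because the one additional factor equals $1$ with probability tending to $1$.

By Ascoli's argument, every subsequence has a further subsequence along which $\psi_{j,l}$ converges locally uniformly to a bounded continuous function $\psi$. The identity $\psi_{j,l}=P(F_{j+1}\psi_{j+1,l})$ gives $P\psi=\psi$. By ergodicity $\psi$ is constant on $\Sigma$, equal to $\lim Z_{j,l}$. For $w\in W$ fixed,
$$|\psi_{j,l}(y+w)-\psi_{j,l}(y)|\le\E\min\Bigl(1,\ C|w|t^{-1}\sum_k|S_k|_W\Bigr)\to0 .$$
So $\psi$ is constant on $\Sigma'$, and \eqref{flat} is proved.

Now let $x\in\Sigma\cap U_{bt}$, put $v=\pi x/t$, and use \eqref{dec}. Fix an integer $r$ and put
$$\epsilon_r=\E\min\Bigl(1,\ Cb\sum_{k>r}|S_k|_W\Bigr).$$
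In the factors of $\psi_{j,l}(x)$ with $k>r$ we replace $X_k^x$ by $X_k^y$, at a cost at most $\epsilon_r$. We replace the factors with $k\le r$ by $F(j/n,S_kv)$, at a cost $o(1)$. The Markov property at time $r$ gives, uniformly in $x$,
$$\Bigl|\psi_{j,l}(x)-\E\Bigl(\psi_{j+r,l}(X_r^y)\prod_{k=1}^rF(j/n,S_kv)\Bigr)\Bigr|\le\epsilon_r+o(1).$$
Here $X_r^y\in\Sigma'$ and $|X_r^y|\le C\|G_r\|$. By \eqref{flat} we may replace $\psi_{j+r,l}(X_r^y)$ by $Z_{j+r,l}=Z_{j,l}+o(1)$. The remaining expectation differs from $\phi_{j/n}(v)$ by at most $\epsilon_r$. By Lemma \ref{mom}, $\epsilon_r\to0$ as $r\to\infty$.
\end{proof}

\begin{lem}\label{block}
With $\Psi_i=\Psi(F(i/n,\cdot))$, we have $\log Z_{j,l}=-p(t)\sum_{j<i\le l}\Psi_i+o(mp(t))$.
\end{lem}

\begin{proof}
By stationarity $Z_{i-1,l}=\rho(F_i\psi_{i,l})$. We define $e_i$ by
$$Z_{i,l}-Z_{i-1,l}=\rho\bigl((1-F_i)\psi_{i,l}\bigr)=p(t)(\Psi_iZ_{i,l}+e_i).$$
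The $\Psi_i$ and the $e_i$ are bounded, since $1-F_i$ vanishes on $U_{\delta t}$. We claim that $e_i\to0$ when $l-i\to\infty$. The contribution of $U'_{bt}$ to the integral is at most $p(bt)\sim b^{-\alpha}p(t)$. On $U_{bt}$ we apply Lemma \ref{factor}, and then the convergence of $\Lambda_t$ on the bounded continuous function $(1-F(\tau,v))\phi_\tau(\pi v)$. This convergence is uniform in $\tau\in[0,1]$. Letting $b\to\infty$ proves the claim.

Therefore $\sum_{j<i\le l}|e_i|=o(m)$. Solving the recursion from $Z_{l,l}=1$ gives
$$Z_{j,l}=\prod_{j<i\le l}(1-p(t)\Psi_i)+o(mp(t)).$$
The product is bounded below by \eqref{regime}, and we take logarithms.
\end{proof}

\begin{proof}[Proof of \eqref{whole} and of b) $\Rightarrow$ a)]
Let $F$ be Lipschitz. If $np(t)\le3$, then \eqref{whole} follows from Lemma \ref{block} and the convergence of Riemann sums. If $np(t)>3$, we cut $]0,n]$ into blocks $]j,l]$ with $1\le(l-j)p(t)\le3$. There are at most $np(t)$ blocks. The numbers $Z_{j,l}$ are bounded below by some $c>0$. To each block we attach the positive operator
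$$Tu(x)=\E\Bigl(u(X_m^x)\prod_{k=1}^mF_{j+k}(X_k^x)\Bigr),\qquad x\in\Sigma,\quad m=l-j .$$
Fix $s\in\,]0,\alpha[$ and $b$ with $b^{-s}\le c$. Put $\omega(x)=1+|x/t|^s$ and $K=\Sigma\cap U_{\sqrt t}$.

By \eqref{drift}, $T\omega\le\psi_{j,l}+o(1)\omega$. On $U_{bt}$ Lemma \ref{factor} gives $\psi_{j,l}\le Z_{j,l}+o(1)$, and on $U'_{bt}$ we have $\psi_{j,l}\le1\le c\,\omega$. On $K$, Lemma \ref{factor} gives $\psi_{j,l}=Z_{j,l}+o(1)$, and \eqref{drift} gives
\begin{equation}\label{return}
\sup_{x\in K}\PP\{X_m^x\notin K\}\le C(t^{-s/2}+r^m)\to0 .
\end{equation}
Hence, uniformly over the blocks,
$$T\omega\le(1+o(1))Z_{j,l}\,\omega,\qquad T1_K\ge(1-o(1))Z_{j,l}\,1_K .$$
We compose these inequalities. Since $1_K\le1\le\omega$, $\rho(K)\to1$ and $\rho(\omega)\to1$, we obtain
$$\log Z_{0,n}=\sum_{\text{blocks}}\log Z_{j,l}+o(np(t)).$$
Lemma \ref{block} now gives \eqref{whole}.

A general $F$ lies between its lower and upper $L$-Lipschitz envelopes. For $L$ large these are equal to $1$ on $[0,1]\times U_{\delta/2}$. As $L\to\infty$ they converge to $F$ at its continuity points. By \eqref{exc}, for $d\tau\otimes\Lambda$-almost every $(\tau,v)$, all the $(\tau,S_kv)$ are a.s.\ continuity points, and only finitely many $S_kv$ lie outside $U_{\delta/2}$. By dominated convergence, the right sides of \eqref{whole} for the two envelopes tend to the one for $F$. This proves \eqref{whole} in general.

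By regular variation there exist sequences with $np(u_n)\to c$, for any $c\in\,]0,\infty[$. For such a sequence the mean measures of $N_n$ converge, so $N_n$ is tight. The Laplace functionals converge by \eqref{whole}, hence $N_n$ converges in law. The limit is not zero because $\theta>0$, as is shown next.
\end{proof}

\begin{proof}[Proof of Corollary \ref{frechet}]
For $v\in W$ the walk $S_kv$ tends to $0$, so it visits $E$ finitely often. By \eqref{exc} and the Markov property, the event that its last visit occurs at time $k$ has $\Lambda\otimes\PP$-measure at most $\Psi(1-1_E)$. The union of these events has measure at least $\Lambda(E)>0$. Hence $\Psi(1-1_E)>0$, and we apply \eqref{whole}. If $A_1$ is invertible, homogeneity shows that $\{|v|>1,\ |A_1v|>1\}$ has positive measure, so $\theta<1$.
\end{proof}

\subsection{\sl Proof of the converse}

We now assume a), and nothing about the tail of $\rho$. The aim is to pass from the convergence of $N_n$ to that of its mean measure. Write $N_n^a=N_n([0,1]\times U'_a)$. For each $a>0$ this sequence is tight. Also $M_n/u_n$ converges in law to a finite variable which is not a.s.\ zero.

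\begin{lem}\label{apriori}
i) There is an integer $b\ge1$ with $u_{2n}\le2^bu_n$ for $n$ large.

ii) For each $a>0$, $\ \sup_{n\ge J}\PP_\rho\{M_{[n/J]}>au_n\}\to0$ as $J\to\infty$.

iii) We have $|S_n|_W\to0$ a.s.
\end{lem}

\begin{proof}
i) Choose $\epsilon>0$ with $\PP_\rho\{M_n>\epsilon u_n\}\ge\epsilon$ for $n$ large. By stationarity and tightness there is $a$ with $\PP_\rho\{M_{2n}>au_n\}\le2\PP_\rho\{M_n>au_n\}<\epsilon$ for all $n$. Hence $\epsilon u_{2n}\le au_n$ for $n$ large.

ii) Among $J$ disjoint blocks of length $[n/J]$ in $[1,n]$, at most $\min(J,N_n^a)$ contain an exceedance of $au_n$. So the probability is at most $\E_\rho\min(1,N_n^a/J)$, and we use tightness.

iii) By \eqref{n3} there is $a$ with $\PP\{\max_{k\le n}\|h_k\|>au_n\}\le1/2$ for all $n$. Hence $\PP\{\|h_1\|>au_n\}\le1/n$. Taking $n=2^j$ and using i), we get $\E\log^+\|h_1\|<\infty$. By Lemma 3.4 of \cite{BP}, if i.i.d.\ matrices have a finite $\log^+$ moment and their products tend to $0$ a.s., then their top Lyapunov exponent is negative. The order of the factors is immaterial in this statement, by transposition. By Proposition \ref{struct} it applies to the restrictions to $W$, and the Furstenberg--Kesten theorem gives iii).
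\end{proof}

\begin{lem}\label{ui}
For each $a>0$, the sequence $N_n^a$ is uniformly integrable.
\end{lem}

\begin{proof}
Choose $m$ with $\PP\{\sup_{k\ge m}|S_k|_W\le1/4\}\ge3/4$. Call a pair $(t,l)$ \emph{good} if
$$\PP\Bigl\{\max_{1\le k\le l}\ \sup_{y\in K_0}|X_k^y|\le t/2\Bigr\}\ge3/4 .$$
Let $(t,l)$ be good and let $x\in\Sigma\cap U_{2t}$. By \eqref{dec}, with probability at least $1/2$ we have $|X_k^x|\le t$ for all $m\le k\le l$. Let $\eta$ be the number of $i\in[1,l]$ with $t<|X_i|\le2t$. The strong Markov property at the successive visits gives $\PP_\rho\{\eta>jm\}\le2^{-j}$. In particular
\begin{equation}\label{ann}
l\,\rho(U_{2t}\setminus U_t)=\E_\rho(\eta)\le2m,\qquad\E_\rho(\eta^2)\le Cm^2 .
\end{equation}

By \eqref{n2} there is $a_0$ such that $(t,n)$ is good whenever $t\ge a_0u_n$. By Lemma \ref{apriori} i), for $n$ large all the pairs $(2^ia_0u_n,\,2^{[i/b]}n)$, $i\ge0$, are good. Then \eqref{ann} gives
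$$\E_\rho\bigl(N_n^{2^ja_0}\bigr)=np(2^ja_0u_n)\le2m\sum_{i\ge j}2^{-[i/b]},$$
which tends to $0$ as $j\to\infty$.

Let $a>0$. By \eqref{n2} and Lemma \ref{apriori} ii), there is $J$ such that $(au_n,[n/J])$ is good for all $n\ge J$. The interval $[1,n]$ is covered by $2J$ blocks of length $[n/J]$. So \eqref{ann} shows that $N_n^a-N_n^{2a}$ is bounded in $L^2$. Consequently $N_n^a$ is the sum of a sequence bounded in $L^2$ and a sequence of arbitrarily small $L^1$ norm.
\end{proof}

\begin{proof}[Proof of a) $\Rightarrow$ b)]
Let $N$ be the limit of $N_n$ and put $\Lambda'=\E\,N([0,1]\times\cdot)$. By Lemma \ref{ui}, $\Lambda'$ is finite on each $U'_a$ and $n\rho(u_n\,\cdot)\to\Lambda'$. Also $\Lambda'\neq0$.

Hence the maximum of $n$ independent copies of $|X_0|$, divided by $u_n$, converges in law. The limit is carried by $[0,\infty[$ and has distribution function $\exp(-\Lambda'(U'_a))$ at $a>0$. It is non degenerate, with left endpoint $0$. By the extremal types theorem and Gnedenko's criterion (\cite{Res}, Propositions 0.3 and 1.11), it is a Fr\'echet law and $p$ is regularly varying with the corresponding index. Thus $0<\alpha<\infty$, $\Lambda'(U'_a)=ca^{-\alpha}$ and $np(u_n)\to c>0$.

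It follows that $u_n\to\infty$ and $u_{n+1}/u_n\to1$. So the convergence $\Lambda_{u_n}\to\Lambda'/c$ extends to $\Lambda_t\to\Lambda'/c$ as $t\to\infty$. The proof of Theorem \ref{main} is complete.
\end{proof}

\subsection{\sl Proof of the relative error estimates}

\begin{proof}[Proof of Theorem \ref{exact}]
Choose $s\in\,]0,\alpha[$ with $R\kappa(s)<1$. We apply Theorem \ref{gap} with a radius slightly larger than $R$, and we write $\chi=e^{-q_t(z)}$. By \eqref{mass} and the bound on $q_t$, the linear form $\ell(u)=\rho(P_zu)-\chi\rho(u)$ has norm $O(p_s(t))$ on $\mathcal B_t$. It vanishes on the range of $\Pi$. With $Y_n=\chi^{-n}\E_\rho(z^{\xi_n})=\chi^{-n}\rho(P_z^n1)$ we obtain
$$|Y_{n+1}-Y_n|=|\chi|^{-1}\,\bigl|\ell(\chi^{-n}P_z^n1-\Pi1)\bigr|\le Cp_s(t)r^n .$$
Since $Y_0=1$ and $p_s(t)=O(p(t))$, summation gives \eqref{rel}.

The analytic functions $q_t/p(t)$ are uniformly bounded. For $z\in[0,1]$, comparison of \eqref{rel} and \eqref{whole} with $n=[1/p(t)]$ shows that $q_t(z)/p(t)\to q(z)$. By Vitali's theorem the convergence is uniform on $|z|\le R$, and the limit is analytic in a neighbourhood of this disc. Hence the series $q$ converges there.

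Finally, if $|x|\le t$, Theorem \ref{gap} gives $\chi^{-n}\E(z^{\xi_n^x})=\Pi1(x)+O(r^n)$. Suppose $t\to\infty$ and $|x|/t\to0$. For each fixed $n$ the left side tends to $1$, because $\PP\{\xi_n^x>0\}\to0$ by \eqref{drift}. So $\Pi1(x)\to1$, and \eqref{relx} follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{exit}]
The upper bound is \eqref{rel} with $z=0$. For the lower bound we take $n=1$:
$$e^{q_t(0)}(1-p(t))-1=-(1-\theta+o(1))p(t).$$
For the last assertion we use Theorem \ref{gap} with $s\le1$ and $R$ close to $1$. Since $\beta>R\kappa(s)$, every bounded Lipschitz function $u$ belongs to $\mathcal B_t$. Hence
$$\E_\rho(u(X_n)\mid M_n\le t)=\frac{\rho(P_0^nu)}{\rho(P_0^n1)}\longrightarrow\frac{\rho(\Pi u)}{\rho(\Pi1)}.$$
The conditional laws are carried by the compact set $U_t$, so they converge weakly.
\end{proof}

\section{Large deviations for the number of exceedances}

In this section (c-e) is assumed. Let $\eta$ be a compound Poisson variable with generating function $e^{-q}$. It has mean $1$, and it is the limit in law of $\xi_n$ when $np(t)\to1$. It turns out to govern the deviations of $\xi_n$ at all lower levels as well.

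\begin{thm}\label{ldp}
Assume \textup{(c-e)}, $t\to\infty$ and $np(t)\to\infty$. Under $\PP_\rho$, the variables $\xi_n/(np(t))$ satisfy the large deviation principle on $[0,\infty[$, with speed $np(t)$ and rate function
$$I(a)=\sup_{0<z<z_*}\bigl(a\log z+q(z)\bigr).$$
\end{thm}

The upper and lower bounds match because the radius $z_*$ is exact.

\begin{prop}\label{radius}
Under \textup{(c-e)}, the radius of convergence of $\sum\nu_kz^k$ is $z_*$. For real $z>z_*$ and $n=[1/p(t)]$ we have $\E_\rho(z^{\xi_n})\to\infty$. So Theorem \ref{exact} holds in no larger disc.
\end{prop}

\begin{proof}
The function $\log\kappa$ is analytic, convex and non constant, and it has its minimum at some $s_*\in\,]0,\alpha[$. Take $s\in\,]s_*,\alpha[$ and put $2a=\kappa'(s)/\kappa(s)>0$. Under the probability with density $|S_m|^s/\E|S_m|^s$, we have $m^{-1}\log|S_m|\to2a$ in probability. This follows from Chebyshev's inequality and the differentiability of $\kappa$. Hence, for $m$ large,
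$$\PP\{|S_m|\ge e^{am}\}\ge\tfrac12e^{-3asm}\,\E|S_m|^s\ge\tfrac12\sigma^m,\qquad\sigma=e^{-3as}\kappa(s).$$
We note that $\sigma\to1/z_*$ as $s\downarrow s_*$.

By irreducibility, for $v\neq0$ the supports of the laws of $S_jv$, $0\le j<d$, span $V$. By compactness there is $\epsilon>0$ such that
$$\sum_{0\le j<d}\PP\{|gS_jv|\ge\epsilon|g||v|\}\ge\epsilon$$
for every matrix $g$ and every $v$. We take for $g$ an independent copy of $S_m$, with $m$ so large that $\epsilon e^{am}\ge1$. Put $c=\epsilon/(4d)$. For each $v$ there is then $j<d$ with $\PP\{|S_{m+j}v|\ge|v|\}\ge2c\sigma^m$.

By invertibility there is $b>1$ such that $\max_{i\le m+d}|S_i^{-1}|\le b$, outside an event of probability at most $c\sigma^m$. So with probability at least $c\sigma^m$ the walk stays at norm at least $|v|/b$ during $m+j$ steps, and ends at norm at least $|v|$. Repeating this $l$ times by the Markov property, we get
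$$\PP\{|S_iv|\ge|v|/b\text{ for }0\le i\le lm\}\ge(c\sigma^m)^l .$$
Integration over $U'_b$ gives $\sum_{k>lm}\zeta_k\ge b^{-\alpha}(c\sigma^m)^l$ for every $l$. Since $\zeta_k=\theta\sum_{i\ge k}\nu_i$, the radius of convergence of $\sum\nu_kz^k$ is at most $c^{-1/m}/\sigma$. We let $m\to\infty$, and then $s\downarrow s_*$. The opposite inequality is part of Theorem \ref{exact}.

For $z>z_*$ we therefore have $\E z^\eta=\infty$, and the last assertion follows from Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ldp}]
By Proposition \ref{radius}, $I$ is the Cram\'er transform of $\eta$. By Theorem \ref{exact},
$$(np(t))^{-1}\log\E_\rho(z^{\xi_n})\to-q(z)\qquad(0<z<z_*).$$
Chebyshev's inequality, applied on both sides of the mean, gives the upper bound for closed sets.

For the lower bound put $m=[1/p(t)]$, $l=[n/m]\sim np(t)$ and $K=\Sigma\cap U_{\sqrt t}$. By \eqref{relx} and \eqref{return}, for each $j\ge0$,
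$$\PP\{\xi_m^x=j,\ X_m^x\in K\}\to\PP\{\eta=j\}\qquad\text{uniformly in }x\in K .$$
In particular, for $t$ large, a last incomplete block started in $K$ has no exceedance with probability at least $e^{-\theta}/2$. Let $\eta_i$ be independent copies of $\eta$, and fix $J$. For every set $E$ of integers, the Markov property gives
$$\PP_\rho\{\xi_n\in E\}\ge e^{-o(l)}\,\PP\{\eta_1+\dots+\eta_l\in E,\ \max_i\eta_i\le J\}.$$
By Cram\'er's theorem for bounded variables (\cite{DZ}, Theorem 2.2.3), the lower bound for open sets holds with the function
$$I_J(a)=\sup_{z>0}\bigl(a\log z-\log\E(z^\eta;\eta\le J)\bigr).$$
We have $I_J(0)=I(0)=\theta$. Let $a>0$. The variable $\eta$ is unbounded and has an atom at $0$. So for $J$ large the expression under the supremum has compact upper level sets in $]0,\infty[$. It decreases with $J$, hence $I_J(a)\to I(a)$ as $J\to\infty$. This completes the proof.
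\end{proof}

\end{document}
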